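\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\db}{\bar\partial}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent\emph{Proof: }}
\def\qed{\hfill$\square$\medskip}
\begin{document}

\title{Kaehler extensions in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Locally on an open dense subset, every Kaehler submanifold of codimension
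$p\geq 2$ in Euclidean or real hyperbolic space is shown to be a holomorphic
submanifold of a Kaehler submanifold whose rank along it is at most $p^3$.
Thus a rank larger than $p^3$ forces a Kaehler extension, whatever the
codimension and with no further hypothesis. For minimal submanifolds of
Euclidean space a rank larger than $4p^{3/2}$ suffices, and the exponent
$3/2$ is optimal.
\end{abstract}

Isometric immersions of Kaehler manifolds $(M^{2n},J)$ into spheres with
codimension $p\leq n-1$ are scarce. After the work of Ryan \cite{Ry} on
hypersurfaces, Florit, Hui and Zheng \cite{FHZ} proved that only products of
round two-spheres occur. The hyperbolic case was taken up by Dajczer and
Vlachos \cite{DV} and by Chion and Dajczer \cite{CD1}. The latter reached a
similar conclusion under a curvature hypothesis that excludes the
horospheres, and drew attention to the problem of describing the
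submanifolds without it.

The difficulty is that a horosphere carries all the Kaehler submanifolds of
a Euclidean space, known as \emph{real Kaehler submanifolds}, and among these
are all the complex submanifolds of $\C^N$. More generally, a holomorphic
submanifold of a Kaehler submanifold is again a Kaehler submanifold. One can
only hope for a classification modulo this operation, and the basic question
is how much is left. We prove that, for each codimension, what is left has
bounded rank.

Let $\Q_c^m$ be Euclidean space if $c=0$ and hyperbolic space if $c=-1$, and
let $f\colon M^{2n}\to\Q_c^{2n+p}$ be an isometric immersion of a Kaehler
manifold with second fundamental form $\a$. A \emph{Kaehler extension} of $f$
is an isometric immersion $F\colon N^{2n+2r}\to\Q_c^{2n+p}$ of a Kaehler
manifold, $r\geq 1$, such that $f=F\circ h$ for a holomorphic isometric
embedding $h\colon M^{2n}\to N^{2n+2r}$. The \emph{rank} $\varrho_f$ at a
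point is the least complex codimension of a $J$-invariant tangent subspace
$\N$ for which there is a normal vector $\eta$ such that $\|\eta\|^2=-c$ and
\be\label{rank}
\a(X,Y)=\<X,Y\>\eta\;\;\mbox{for all}\;\;X\in\N,\;Y\in TM.
\ee
For $c=0$ this is the usual complex rank, and it is unchanged by the
inclusion into hyperbolic space as a horosphere.

For real Kaehler submanifolds, extensions were obtained from an assumption on
the nullity by Dajczer and Gromoll \cite{DG} for $p=3$ and by Yan and Zheng
\cite{YZ} for $p=4$; see also \cite{CD2}. Yan and Zheng conjectured that
$\varrho_f>p$ suffices as long as $p\leq 11$. In that range Chion and Dajczer
determined the pointwise structure of $\a$ in \cite{CD3}. In \cite{CD4} they
proved the conjecture for $p\leq 6$ and gave partial results up to $p=11$;
see also \cite{CG}. These arguments rest on a nullity estimate for flat
bilinear forms that fails from $p=12$ on. The results valid in any
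codimension, such as those in \cite{CCD} and Section~1 of \cite{CD2}, ask for
additional conditions on the second fundamental form or the normal
connection. To our knowledge, no value of the rank was known to force an
extension for any $p\geq 12$.
\vspace{1ex}

Our main result makes no assumption on the submanifold.

\begin{theorem}\label{main}
Let $f\colon M^{2n}\to\Q_c^{2n+p}$, $p\geq 2$, be an isometric immersion of a
Kaehler manifold. Then each point of an open dense subset of $M^{2n}$ has a
neighborhood on which $f=F\circ h$, where $h$ is a holomorphic isometric
embedding into a Kaehler manifold $N^{2n+2r}$, $r\geq 0$, and
$F\colon N^{2n+2r}\to\Q_c^{2n+p}$ is an isometric immersion with
$\varrho_F\leq p^3$ at every point of the image of $h$.
\end{theorem}

Hence, in both ambient spaces, a purely intrinsic hypothesis yields an
extension.

\begin{corollary}\label{cor}
Let $f\colon M^{2n}\to\Q_c^{2n+p}$, $p\geq 2$, be an isometric immersion of a
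Kaehler manifold with $\varrho_f>p^3$ everywhere. Then $f$ has a Kaehler
extension near each point of an open dense subset. This is the case if
$n>p^3$ and the curvature tensor of $M^{2n}$ has no nullity, for instance, if
the Ricci tensor is nondegenerate.
\end{corollary}

No bound linear in $p$ can replace $p^3$, as the following submanifolds show.

\begin{example}\label{example}{\em
Let $\mathcal{P}$ be the space of complex polynomials on $\C^k$ of degree at
most three, modulo constants. Give $\mathcal{P}^*\oplus\mathcal{P}$ the
symmetric bilinear form for which the summands are isotropic and paired by
duality, and identify it with $\C^N$ with its standard bilinear form. For
$y\in\C^k$ and a homogeneous cubic $C$ set
$$
\phi(y,C)=(\mathrm{ev}_y-\mathrm{ev}_0,\,C(\,\cdot-y)),
$$
where $\mathrm{ev}$ denotes evaluation. Near the origin, $f=\phi+\bar\phi$ is
a minimal real Kaehler submanifold of $\R^N$ with
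$$
p=k(k+1)\;\;\mbox{and}\;\;\varrho_f=n=k+\binom{k+2}{3}>\frac16\,p^{3/2}
$$
that has no Kaehler extension on any open subset.
}\end{example}

For $k=3$ we have $p=12$ and $\varrho_f=13$, and the underlying algebra is
the non-unimodal Gorenstein algebra of Stanley \cite{St}; compare with
\cite{CD3}. Among minimal submanifolds these examples have the largest
possible order of growth.

\begin{theorem}\label{minimal}
Let $f\colon M^{2n}\to\R^{2n+p}$ be a minimal real Kaehler submanifold with
$\varrho_f>4p^{3/2}$ everywhere. Then $f$ has a minimal Kaehler extension
near each point of an open dense subset.
\end{theorem}

We do not know the best exponent without minimality, which by the above lies
between $3/2$ and $3$. Our bounds are meant for large $p$ and do not give the
threshold conjectured in \cite{YZ} for $p\leq 11$.

As in \cite{DG}, \cite{YZ} and \cite{CD2}, we start by attaching affine
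rulings to the submanifold. In those constructions the tangent space is
constant along the rulings, and this provides the complex structure. Here it
is allowed to vary, and then the ruled submanifold need not be complex. The
obstruction comes from the kernel of the $(1,1)$-part of $\a$ not being a
holomorphic distribution, that is, from its twist in the sense of \cite{BB}.
We show that each successive derivative of the twist imposes at most $p$
conditions, and that a bounded number of them suffices to produce an
integrable complex structure on a possibly singular ruled map. The extension
is a complex submanifold of its domain. The use in Theorem~\ref{minimal} of
the kernel of a regular element, in place of a nullity estimate, follows an
idea of Florit and Guimar\~aes \cite{FG}.

\section{Some algebraic facts}

The vector spaces in this section are complex and finite dimensional, and
inner products are complex bilinear.

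\subsection{Flat bilinear forms}

A bilinear map $\varphi\colon V\times A\to B$ into a space with an inner
product is \emph{flat} if
$\<\varphi(y,a),\varphi(z,b)\>=\<\varphi(z,a),\varphi(y,b)\>$ for all
arguments. We call $y\in V$ \emph{regular} if $\varphi_y=\varphi(y,\cdot\,)$
has maximal rank. The next fact is due to Moore \cite{Mo}.

\begin{lemma}\label{moore}
If $\varphi$ is flat, $y$ is regular and $\varphi(y,a)=0$, then
$\<\varphi(z,a),\varphi(z',a)\>=0$ for all $z,z'\in V$.
\end{lemma}

\proof We have $\varphi(z,a)=\varphi(y,b)$ for some $b$, since otherwise
$\varphi_{y+tz}$ would have larger rank than $\varphi_y$ for small
$t\neq 0$. Then
$\<\varphi(y,b),\varphi(z',a)\>=\<\varphi(z',b),\varphi(y,a)\>=0$.\qed

The following consequence is known from \cite{FHZ}.

\begin{lemma}\label{herm}
Let $H\colon V\times\bar V\to P$ be a flat bilinear map into the
complexification of a Euclidean space such that
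$\overline{H(x,\bar y)}=H(y,\bar x)$. If $H(\,\cdot\,,\bar y)$ has maximal
rank, then its kernel is $\ker H=\{x\colon H(x,\cdot\,)=0\}$.
\end{lemma}

\proof If $H(x,\bar y)=0$ then the real vector $H(x,\bar x)$ is isotropic by
Lemma~\ref{moore}, hence zero. Then
$\<H(x,\bar z),H(z,\bar x)\>=\<H(x,\bar x),H(z,\bar z)\>=0$, that is,
$H(x,\bar z)=0$ for every $z$.\qed

\subsection{Spaces of quadrics}

\begin{lemma}\label{quadrics}
Let $\W$ be a space of symmetric bilinear forms on $V$ with $\dim\W\leq p$.
If $j=\lfloor\sqrt{2p}\rfloor<\dim V$, then there are $y_1,\ldots,y_j\in V$
such that no nonzero element of $\W$ has all of them in its kernel.
\end{lemma}

\proof Suppose otherwise. Then the set of $(y_0,\ldots,y_j)\in V^{j+1}$ for
which some $Q\in\W$ has $y_1,\ldots,y_j$ in its kernel and $Q(y_0,y_0)\neq 0$
is constructible and dense. Hence it contains a nonempty Zariski open set
$\Omega$. Let $X$ be spanned by a linearly independent tuple in $\Omega$.
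Since $\Omega\cap X^{j+1}$ is dense in $X^{j+1}$, the restriction of $\W$ to
$X$ contains $\theta^2$ for a dense set of $\theta\in X^*$. Therefore
$\dim\W\geq(j+1)(j+2)/2>p$, a contradiction.\qed

\section{An isotropic bundle}

\subsection{The setting}

Let $f\colon M^{2n}\to\Q_c^{2n+p}$ be an isometric immersion of a Kaehler
manifold. If $c=0$ set $g=f$, $v=0$ and $P=N_fM$. If $c=-1$ we assume
$p\leq n-2$ and use the following result, which is Proposition~13 together
with Remark~17 in \cite{CD1}.
\vspace{1ex}

\noindent\emph{An isometric immersion $f\colon M^{2n}\to\Hy^{2n+p}$,
$p\leq n-2$, of a Kaehler manifold has a smooth unit normal vector field
$\eta$ whose shape operator is the identity.}
\vspace{1ex}

\noindent In this case let $g$ be $f$ regarded as a map into Lorentzian
space, set $v=\eta+g$ and let $P$ be the orthogonal complement of $\eta$ in
$N_fM$. Then $\<v,v\>=0$, $\<v,g\>=-1$, and the derivative of $v$ takes values
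in $P$. In both cases $\a^g=\a_P+\<\,,\,\>v$.

From now on all bundles are complexified and seen as subbundles of the
trivial ambient bundle, with flat derivative $d$. Orthogonality refers to the
complex bilinear inner product. We write $\T=TM\otimes\C=V\oplus\bar V$, where
$V=T^{1,0}M$, and set $\hat V=V+\C v$ with projection $\pi\colon\hat V\to V$
along $v$. For a section $a$, the notation $da\subset B$ means $d_Ya\in B$
for all $Y\in\T$, and $\db a\subset B$ means the same for all $Y\in\bar V$.
For a subbundle $B$, we denote by $dB$ and $\db B$ the bundles spanned by $B$
and the corresponding derivatives of its sections. If $B\subset B'$, the
class of $d_Ya$ modulo $B'$ is tensorial in $a\in B$.

To prove our results it suffices to find, inside any nonempty open set, a
smaller one where they hold. Thus we shrink $M^{2n}$ without mention so that
the finitely many kernels, images, sums and intersections that we use have
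constant rank.

Since $M^{2n}$ is Kaehler, a section $x$ of $V$ satisfies
$$
d_Yx=\nabla_Yx+\a_P(Y,x)+\<Y,x\>v\;\;\mbox{with}\;\;\nabla_Yx\in V.
$$
Hence $\hat V$ is isotropic and $d\hat V\subset\hat V^\perp=\hat V\oplus P$.
If $B,B'$ are subbundles with $dB\perp B'$, then their sections $a,b$ satisfy
\be\label{flat}
\<d_Ya,d_Zb\>=\<d_Za,d_Yb\>,
\ee
because the left side equals $-\<d_Zd_Ya,b\>$ and $\<d_{[Y,Z]}a,b\>=0$. In
particular, Lemma~\ref{herm} applies to $H(x,\bar y)=\a_P(x,\bar y)$. The span
$U$ of the values of $H$ is invariant under conjugation, so there is an
orthogonal splitting
$$
P=U\oplus W,\qquad s=\dim U,\quad w=\dim W,\quad s+w\leq p.
$$

\subsection{The twist}

Define $\Delta_{-1}=\hat V$ and
$\Delta_{k+1}=\{a\in\Delta_k\colon\db a\subset\Delta_k\}$.

\begin{lemma}\label{twist}
The following facts hold:
\begin{itemize}
\item[(i)] $d_Yv\in U$ for $Y\in\T$, and $d_yv=d_{\bar y}v=0$ for
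$y\in\ker H$. In particular, $\db\hat V=\hat V\oplus U$.
\item[(ii)] $\dim\Delta_k/\Delta_{k+1}\leq s$ for all $k\geq-1$.
\item[(iii)] $d\Delta_0\perp U$.
\end{itemize}
\end{lemma}

\proof $(i)$ We may assume $c=-1$. By Lemma~\ref{herm} we have
$\dim\ker H\geq n-s\geq 2$. If $x$ is a section of $\ker H$, then comparing the
$P$-components of $d_{\bar y}d_{\bar z}x$ and $d_{\bar z}d_{\bar y}x$ gives
$$
H(\nabla_{\bar z}x,\bar y)+\<x,\bar z\>d_{\bar y}v
=H(\nabla_{\bar y}x,\bar z)+\<x,\bar y\>d_{\bar z}v.
$$
Take $z=x$ with $\<x,\bar x\>=1$. Given $y\in\ker H$, we may choose $x$ with
$\<x,\bar y\>=0$ and obtain $d_{\bar y}v=0$. For arbitrary $y\in V$ the
equation now reads $d_{\bar y}v=-H(\nabla_{\bar x}x,\bar y)$. Since $v$ is
real, this proves $(i)$. It also shows that $\nabla_{\bar x}x+v\in\Delta_0$,
so that $\hat V=V+\Delta_0$.

$(ii)$ Fix a vector field $y$ as in Lemma~\ref{herm}. We claim that
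$a\in\Delta_k$ and $d_{\bar y}a\in\Delta_k$ imply $a\in\Delta_{k+1}$. For
$k=-1$ this follows from Lemma~\ref{herm} and $\hat V=V+\Delta_0$. For
$k\geq 0$ take a section $a$ with these properties. Then $b=d_{\bar z}a$ lies
in $\Delta_{k-1}$, and so does
$d_{\bar y}b=d_{\bar z}d_{\bar y}a+d_{[\bar y,\bar z]}a$. By induction
$b\in\Delta_k$, which proves the claim. Hence $d_{\bar y}$ induces injections
$$
\Delta_k/\Delta_{k+1}\to\Delta_{k-1}/\Delta_k\to\cdots\to\hat V/\Delta_0\to U.
$$

$(iii)$ For $a\in\Delta_0$ and $x\in V$, equation \eqref{flat} gives
$\<d_Ya,d_{\bar z}x\>=\<d_{\bar z}a,d_Yx\>=0$.\qed

Let $\nabla^W$ be the metric connection induced on $W$. Set $O_{-1}=0$, let
$O_0$ be the span of $\a_W(V,V)$, and put
$O_{i+1}=O_i+\nabla^W_{\bar V}O_i$ for $i\geq 0$. This sequence reaches its
limit $O$ for some $i\leq w$. Define
$$
I=O\cap O^\perp\subset W,\qquad E=\hat V\oplus I,\qquad
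\Lambda=\{\lambda\in E\colon d\lambda\subset E\}.
$$
If $\ell=\dim I$, then $2\ell\leq w$ and $\dim O\leq w-\ell$. The bundle $I$ is
$\nabla^W$-parallel along $\bar V$, and $d\hat V\subset\hat V\oplus U\oplus O$.
Moreover, $\db W\subset\hat V^\perp$ since $W\perp\db\hat V$. It follows that
\be\label{E}
E\perp E\oplus U,\qquad E\perp d\hat V,\qquad\db E\subset E\oplus U.
\ee
In particular, \eqref{flat} applies to $\hat V$ and $E$. We also have
$\hat V\cap\Lambda\subset\Delta_0$, and a vector of $E\oplus U$ that is
orthogonal to $U$ belongs to $E$.

\begin{proposition}\label{delta}
The codimension of $\hat V\cap\Lambda$ in $\hat V$ is at most
$$
\delta=(w+1)s+w(w-\ell).
$$
\end{proposition}

\proof Set $K_i=\{a\in\Delta_i\colon da\perp O_i\}$ for $i\geq-1$. If
$i\geq 0$ and $O_i=O$, then $K_i\subset\Lambda$ by Lemma~\ref{twist}$(iii)$.
For $\xi\in W$ define $A_\xi\colon\hat V\to\T^*$ by $A_\xi a=\<da,\xi\>$. We
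claim that $O_i$ is spanned modulo $O_{i-1}$ by sections $\xi$ such that
$A_\xi$ has rank at most $w$ on $K_{i-1}\cap\Delta_i$.

For $i=0$ take $\xi=\a_W(z,x)$. If $a\in\Delta_0$, then
Lemma~\ref{twist}$(iii)$ and \eqref{flat} give
$$
\<d_Ya,\xi\>=\<d_Ya,d_zx\>=\<d_za,d_Yx\>,
$$
which depends on $a$ only through the $W$-component of $d_za$.

Assume the claim for $i$. Then $O_{i+1}$ is spanned modulo $O_i$ by the
sections $\xi'=\nabla^W_{\bar z}\xi$, with $\xi$ as in the claim. Let $a$ be
a section of $K_i\cap\Delta_{i+1}$ and set $b=d_{\bar z}a\in\Delta_i$. For a
section $\zeta$ of $O_i$, differentiating $\<d_Ya,\zeta\>=0$ along $\bar z$
yields
$$
\<d_Yb,\zeta\>=-\<d_Ya,\nabla^W_{\bar z}\zeta\>.
$$
Taking $\zeta$ in $O_{i-1}$ shows that $b\in K_{i-1}\cap\Delta_i$, and taking
$\zeta=\xi$ gives $A_{\xi'}a=-A_\xi b$. This proves the claim for $i+1$.

By the claim and Lemma~\ref{twist}$(ii)$, we have
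$\dim K_{i-1}/K_i\leq s+w\dim O_i/O_{i-1}$. Adding these inequalities gives
the result.\qed

\subsection{The rulings}

By \eqref{E} there is a subbundle $V_E\subset V$ such that
$$
\T_E=\{Y\in\T\colon d_YE\subset E\oplus U\}=V_E\oplus\bar V.
$$
Define $G_{-1}=E$ and $G_{k+1}=\{e\in G_k\colon\db e\subset G_k\}$. Then
$\Delta_k\subset G_k$ and $\Lambda\subset G_0$. For $k\geq 0$ set
$$
\Lambda_k=\Lambda\cap G_k\;\;\mbox{and}\;\;D_k=\Lambda_k\cap(V_E+\C v).
$$
The rulings will be taken inside one of the bundles $\Lambda_k$. We also set
$$
\beta=\delta+\ell(w-\ell)\;\;\mbox{and}\;\;m=\ell+\ell(w-\ell).
$$

\begin{lemma}\label{counts}
If $a\in\hat V\cap\Lambda$, then $d_{\pi a}\hat V\subset E\oplus U$. Moreover,
\begin{itemize}
\item[(i)] $\dim\T/\T_E\leq\beta$ and $\dim\Lambda/D_0\leq m$.
\item[(ii)] The codimension in $V$ of $V\cap\Lambda_k$ is at most
$\delta+ks$, and that of $V\cap D_k$ is at most $\beta+ks$.
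\end{itemize}
\end{lemma}

\proof Let $y=\pi a$. For a section $x$ of $V$ we have $d_yx\equiv d_xy$
modulo $V$, so the first assertion follows from $da\subset E$ and
Lemma~\ref{twist}$(i)$. By \eqref{E} we have $d_yI\subset\hat V^\perp$. Hence
$a\in D_0$ if and only if the map $I\to W/I$ induced by $d_y$ vanishes. Thus
$D_0$ has codimension at most $\ell(w-\ell)$ in $\hat V\cap\Lambda$, and $(i)$
follows from Proposition~\ref{delta}. For $(ii)$ use, in addition, that
$\Lambda\cap\Delta_k\subset\Lambda_k$ and $\dim\Delta_0/\Delta_k\leq ks$.\qed

\begin{lemma}\label{lower}
If $Y\in\T_E$ and $k\geq 0$, then $d_Y\Lambda_{k+1}\subset\Lambda_k$.
\end{lemma}

\proof We have $dG_0\perp U$, since \eqref{flat} and \eqref{E} give
$\<d_Ze,d_{\bar z}x\>=\<d_{\bar z}e,d_Zx\>=0$ for $e\in G_0$ and $x\in V$. If
$\lambda$ is a section of $\Lambda$ and $Y$ a section of $\T_E$, then
$d_Zd_Y\lambda=d_Yd_Z\lambda+d_{[Z,Y]}\lambda\in E\oplus U$. Consequently,
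\be\label{aux}
d_Y\lambda\;\;\mbox{is a section of}\;\;\Lambda\;\;
\mbox{whenever it is a section of}\;\;G_0.
\ee
Thus it is enough to prove that $d\Lambda_{k+1}\subset G_k$ for $k\geq-1$.
For $k=-1$ this is the definition of $\Lambda$. Let $k\geq 0$, assume
$d\Lambda_k\subset G_{k-1}$ and take a section $\lambda$ of $\Lambda_{k+1}$.
Then $d_{\bar z}\lambda\in G_k$, hence $d_{\bar z}\lambda\in\Lambda_k$ by
\eqref{aux}. For any $Z\in\T$, both $d_Z\lambda$ and
$d_{\bar z}d_Z\lambda=d_Zd_{\bar z}\lambda+d_{[\bar z,Z]}\lambda$ then lie in
$G_{k-1}$. Therefore $d_Z\lambda\in G_k$.\qed

Finally, consider the involutive subbundle
$$
\T_0=\{Y\in\T\colon d_YE\subset E\;\;\mbox{and}\;\;d_YU\subset E\oplus U\}
\subset\T_E.
$$
If $Y$ is a section of $\T_0$ and $e$ one of $E$, then
$d_{[\bar z,Y]}e=d_{\bar z}d_Ye-d_Yd_{\bar z}e\in E\oplus U$. Hence
\be\label{bracket}
[\bar V+\T_0,\bar V+\T_0]\subset\T_E.
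\ee

\begin{lemma}\label{T0}
If $y\in V\cap D_1$, then $y,\bar y\in\T_0$. Moreover, assume that $c=-1$ and
$V\cap D_{k+1}\neq 0$ for some $k\geq 1$. Then $D_k$ has a section $u$ with
$\<u,g\>=-1$ and $\pi u\in\bar V+\T_0$.
\end{lemma}

\proof Let $y$ be a section of $V\cap D_1$ and let $Y$ stand for $y$ or
$\bar y$. Since $y\in\Lambda\cap\ker H$, we have $d_Y\hat V\subset E$ by
Lemma~\ref{twist}$(i)$. For $e\in E$ and $x\in V$, equations \eqref{flat} and
\eqref{E} then give
$$
\<d_Ye,d_{\bar z}x\>=\<d_{\bar z}e,d_Yx\>=0.
$$
Since $Y\in\T_E$, it follows that $d_YE\subset E$. Next, in
$$
d_Yd_{\bar z}x=d_{\bar z}d_Yx+d_{[Y,\bar z]}x
$$
the first term on the right lies in $E\oplus U$. So does the second. This is
clear for $Y=\bar y$. For $Y=y$ we have
$[y,\bar z]\equiv-\pi(d_{\bar z}y)$ modulo $\bar V$, where
$d_{\bar z}y\in\hat V\cap\Lambda$ by Lemma~\ref{lower}, and
Lemma~\ref{counts} applies. Thus $Y\in\T_0$.

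For the second part, take a section $x$ of $V\cap D_{k+1}$ with
$\<x,\bar x\>=1$ and set $u=d_{\bar x}x=\nabla_{\bar x}x+v$. Then
$u\in\Lambda_k$ by Lemma~\ref{lower} and $\<u,g\>=-1$. Modulo $\bar V$ we have
$\pi u\equiv[\bar x,x]\in\T_0$. In particular $\pi u\in V_E$, so
$u\in D_k$.\qed

\section{The proofs}

\noindent\emph{Proof of Theorem \ref{main}:}
If $n\leq p^3$ we take $F=f$. Assume $n>p^3$. Then $p\leq n-2$ and the
previous section applies. We first check that
\be\label{total}
\delta+(m+3)s+\ell\beta\leq p^3.
\ee
Using $2\ell\leq w$, the left side equals
$$
(w-\ell)(w+\ell w+\ell^2)+s\big(w+4+2\ell(w+1)-\ell^2\big)
\leq w^3+s(w^2+2w+4).
$$
This is at most $(w+s)^3$ if $w\geq 1$, and it equals $4s\leq p^3$ if $w=0$.
\vspace{1ex}

\noindent\emph{Step} 1: \emph{The ruled map.}
Since $\Lambda_{k+1}\cap D_k=D_{k+1}$, the numbers $\dim\Lambda_k/D_k$ do not
increase with $k$, and they are at most $m$ by Lemma~\ref{counts}. Hence two
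consecutive ones agree: there are $1\leq k\leq m+1$ and a subbundle $L$ with
\be\label{window}
\Lambda_{k+1}=D_{k+1}\oplus L\;\;\mbox{and}\;\;\Lambda_k=D_k\oplus L.
\ee
In particular, $L\cap(V_E+\C v)=0$.

If $c=0$ set $u=0$. If $c=-1$, then $V\cap D_{k+2}\neq 0$ because its
codimension in $V$ is at most $\beta+(m+3)s\leq p^3<n$, by
Lemma~\ref{counts} and \eqref{total}. We then take the section $u$ of
$D_{k+1}$ given by Lemma~\ref{T0}. Adding multiples of $u$ to a frame of $L$,
we arrange that $L\perp g$. In both cases $L\subset V\oplus I$ and
$D_k=(V\cap D_k)+\C u$, so Lemma~\ref{T0} yields
\be\label{inT0}
\pi D_k\subset\bar V+\T_0.
\ee

Let $\lambda_1,\ldots,\lambda_j$ be a frame of $L$. On a neighborhood $X$ of
$M=M\times\{0\}$ in $M\times\C^j$ define
$$
\mu=\sum_{a=1}^jt_a\lambda_a+\sigma u\;\;\mbox{and}\;\;\Phi=g+\mu+\bar\mu,
$$
where $\sigma$ is a real function on $X$. If $c=0$ we take $\sigma=0$. If
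$c=-1$ then $\<\Phi,\Phi\>=-1-4\sigma+2\<\mu,\bar\mu\>$, and by the implicit
function theorem there is $\sigma=O(|t|^2)$ such that $\<\Phi,\Phi\>=-1$. Thus
$\Phi$ maps $X$ into $\Q_c^{2n+p}$. It need not be an immersion, since $L$
may meet $V$.

Let $\partial g$ be the one-form $Y\mapsto Y^{1,0}$ on $M$, pulled back to
$X$, and set $\Theta=\partial g+d\mu$. Then $d\Phi=\Theta+\bar\Theta$, and
$\Theta$ takes values in $E$ because $\mu\in\Lambda$. Along $M$ we have
\be\label{zero}
\Theta(Y)=Y^{1,0}\;\;\mbox{for}\;\;Y\in\T,\qquad
\Theta(\partial/\partial t_a)=\lambda_a,\qquad
\Theta(\partial/\partial\bar t_a)=0.
\ee

\noindent\emph{Step} 2: \emph{The complex structure.}
Let $\mathcal{V}$ be the complexified tangent bundle of the factor $\C^j$, and
consider on $X$ the bundles
$$
\K=\bar V\oplus\pi D_k\oplus\mathcal{V}\subset\K^+=\T_E\oplus\mathcal{V}.
$$
Let $\Theta'$ denote $\Theta$ modulo $\C v$. Since $\mu\in\Lambda_{k+1}$, it
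follows from Lemma~\ref{lower} and \eqref{window} that $\Theta'$ maps $\K$
into $(\Lambda_k+\C v)/\C v\cong\pi D_k\oplus L$. By \eqref{zero} this map is
onto along $M$. After shrinking $X$, its kernel is therefore a subbundle $\B$
of rank $n+j$. Along $M$ it is spanned by $\bar V$ and the
$\partial/\partial\bar t_a$, so we may assume $\B\cap\bar\B=0$.

Since $L\cap(V_E+\C v)=0$, the kernel of $\Theta'$ on the larger bundle
$\K^+$ also has dimension $n+j$ along $M$. By semicontinuity, near $M$ we have
\be\label{kernel}
\B=\K^+\cap\ker\Theta'.
\ee

Let $Y,Z$ be sections of $\B$. Then $[Y,Z]\in\K^+$ by \eqref{bracket} and
\eqref{inT0}. Consider
$$
\Theta([Y,Z])=d_Y(\Theta(Z))-d_Z(\Theta(Y))-d\Theta(Y,Z).
$$
The first two terms on the right lie in $U+\C v$ by Lemma~\ref{twist}$(i)$,
because $\Theta(Y)$ and $\Theta(Z)$ are multiples of $v$. So does the third,
since $d\Theta$ is the pull-back of the two-form
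$$
d(\partial g)(Y,Z)=\a^g(Y^{0,1},Z^{1,0})-\a^g(Z^{0,1},Y^{1,0}).
$$
Hence $\Theta([Y,Z])\in E\cap(U+\C v)=\C v$, and $[Y,Z]\in\B$ by
\eqref{kernel}. By the Newlander--Nirenberg theorem \cite{NN}, $X$ is a
complex manifold with $T^{0,1}X=\B$. It contains $M$, with its given complex
structure, as a complex submanifold.

Along $M$ the form $\Theta$ maps $T^{1,0}X$ onto $V+L$. Set
$r=\dim(V+L)/V$. Using holomorphic coordinates adapted to $M$, choose locally
a complex submanifold $M\subset N\subset X$ of dimension $n+r$ such that,
along $M$, the form $\Theta$ maps $T^{1,0}N$ isomorphically onto $V+L$. Let
$F=\Phi|_N$ and let $h$ be the inclusion of $M$ into $N$.

Along $M$ we have $dF(T^{1,0}N)=V+L$. This is an isotropic subspace of the
complexified Euclidean space $\T\oplus P$, so it meets its conjugate only in
zero. Thus $F$ is an immersion near $M$. In holomorphic coordinates $z_a$ on
$N$,
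$$
F_a=\Theta(\partial/\partial z_a)
+\overline{\Theta(\partial/\partial\bar z_a)}\in E+\C v=E.
$$
Since $E$ is isotropic, the induced metric is Hermitian. The vectors
$\partial/\partial\bar z_b$ lie in $\B\subset\K^+$, and hence
$F_{a\bar b}\in E\oplus U\subset E^\perp$. Therefore
$\partial_a\<F_{a'},F_{\bar b}\>=\<F_{aa'},F_{\bar b}\>$ is symmetric in $a$
and $a'$, that is, the metric is Kaehler. Clearly $F\circ h=f$.
\vspace{1ex}

\noindent\emph{Step} 3: \emph{The rank.}
Set $\tilde V=\hat V+L=\hat V+\Lambda_k$, which has codimension $\ell-r$ in
$E$, and
$$
\N=\{x\in V\cap\Lambda_{k+1}\colon dx\subset\tilde V\;\;\mbox{and}\;\;
d_xL\subset\tilde V\}.
$$
If $x\in\N$ then $d_x(V+L)\subset\tilde V$. We also have
$d_{\bar x}(V+L)\subset\tilde V$, by $x\in\ker H$ and Lemma~\ref{lower}. Along
$M$ the vector $v$ is normal to $F$. Thus the second fundamental form of $F$
in the flat ambient space maps $(x,Z)$ into $\C v$ for every tangent vector
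$Z$ of $N$. If $c=-1$, pairing with $g$ shows that its value is $\<x,Z\>v$.
In either case \eqref{rank} holds for $F$ on the real subspace corresponding
to $\N$, and hence $\varrho_F\leq r+\dim V/\N$ along $M$.

By Lemma~\ref{counts}, the codimension of $V\cap\Lambda_{k+1}$ in $V$ is at
most $\delta+(m+2)s$. For $x$ in this bundle we have $dx\subset E$, and
$d_Yx\in\tilde V$ if $Y\in\T_E$ by Lemma~\ref{lower}. Hence
$dx\subset\tilde V$ amounts to at most $(\ell-r)\beta$ linear conditions. They
imply $d_xV\subset\tilde V$, and then $d_xL\subset\tilde V$ adds at most
$(\ell-r)r$ further conditions. Since $\beta\geq\ell$, we have
$$
r+(\ell-r)(\beta+r)=\ell\beta-r(\beta-\ell+r-1)\leq\ell\beta.
$$
We conclude from \eqref{total} that $\varrho_F\leq p^3$ along $M$.\qed

\noindent\emph{Proof of Corollary \ref{cor}:}
If $\varrho_f>p^3$, then $r\geq 1$ in Theorem~\ref{main}. It remains to see
that a subspace $\N\neq 0$ as in \eqref{rank} lies in the nullity of the
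curvature tensor. For $c=0$ this is immediate from the Gauss equation. For
$c=-1$ and $X\in\N$, that equation gives
$$
\<R(X,Y)Z,T\>=\<X,T\>\<SY,Z\>-\<X,Z\>\<SY,T\>,
$$
where $S+\mathrm{Id}$ is the shape operator of $\eta$. We have $S=0$ on $\N$.
If $Y\perp\N$ and $\|X\|=1$, then
$\<SY,Y\>=\<R(X,Y)Y,X\>=\<R(X,Y)JY,JX\>=0$. Thus $S=0$.\qed

\noindent\emph{Proof of Theorem \ref{minimal}:}
By Theorem 1.2 in \cite{DR}, a minimal real Kaehler submanifold is
pluriharmonic. Thus locally $f=\phi+\bar\phi$, where $\phi$ is a holomorphic
immersion whose tangent bundle is the isotropic bundle $V$. Conversely, any
holomorphic immersion with isotropic tangent spaces gives in this way a
minimal real Kaehler submanifold. In this proof the letters $E$ and $\Lambda$
denote new bundles, and all subbundles and vector fields that we construct
are holomorphic.

Let $\W$ be the space of the forms $\<\a(\,,\,),\xi\>$ on $V$, for
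$\xi\in P$. Choose vector fields $y_1,\ldots,y_j$ that satisfy the conclusion
of Lemma~\ref{quadrics} at each point, and set
$$
K=\{x\in V\colon\a(x,y_i)=0,\;1\leq i\leq j\}.
$$
Then $\dim V/K\leq jp$. If $x\in K$ and $z\in V$, then by \eqref{flat} the
form $\<\a(\,,\,),\a(x,z)\>\in\W$ has every $y_i$ in its kernel, and hence it
vanishes. Therefore $E=V+dK$ is isotropic and orthogonal to $dV$.

Given a section $e$ of $E$, the tensor $C(x,z,y)=\<d_zx,d_ye\>$ on $V$ is
symmetric by \eqref{flat}, and $C(\,,\,,y)\in\W$ for each $y$. If $x\in K$,
then $C(y_i,\cdot\,,x)=C(x,y_i,\cdot\,)=0$, and so $C(\,,\,,x)=0$. Thus
$dK\perp dE$, which gives $E\perp dE$. By \eqref{flat} the tensor
$$
\varphi\colon V\times E\to E^\perp/E,\qquad\varphi(y,e)=d_ye+E,
$$
is flat. Its kernel $\Lambda\subset E$ contains $K$, and hence
$\dim E/\Lambda\leq jp+p/2$.

Let $y$ be a regular vector field for $\varphi$. The bundle
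$\{x\in K\colon d_yx\in\Lambda\}$ has codimension at most
$2jp+p/2\leq 4p^{3/2}<\varrho_f$ in $V$. Hence it has a section $x$ such that
$\lambda=d_zx\notin V$ for some vector field $z$. We have
$d_y\lambda=d_zd_yx+d_{[y,z]}x\in E$, that is, $\varphi(y,\lambda)=0$. By
Lemma~\ref{moore}, the vectors of $E$ and the derivatives of $\lambda$ span
an isotropic subspace at each point. Therefore $\psi=\phi+t\lambda$ is, near
$t=0$, a holomorphic immersion of $M\times\C$ with isotropic tangent spaces,
and $\psi+\bar\psi$ is the desired extension.\qed

\noindent\emph{Proof of the assertions in Example \ref{example}:}
The first component of a tangent vector to $\phi$ at $(y,C)$ is a first order
derivative at $y$, and the second is a polynomial with a critical point at
$y$. Hence $\phi$ is an immersion with isotropic tangent spaces, and
$p=2\dim\mathcal{P}-2n=k(k+1)$.

At the origin, $V^\perp/V$ is the sum of the space of second order
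derivatives at $0$ and the space of homogeneous quadrics. With this
identification, the second fundamental form on $V$ is
$$
\a(y,y')=\partial_y\partial_{y'},\qquad\a(y,C)=-\partial_yC,\qquad\a(C,C')=0.
$$
It has no nullity and its values span $V^\perp/V$. Thus $\varrho_f=n$ and
$dV=V^\perp$ near the origin. If $\tilde V\supset V$ were the $(1,0)$-tangent
bundle of a Kaehler extension, we would have $\tilde V\perp dV=V^\perp$. This
gives $\tilde V=V$, a contradiction.\qed

\end{document}
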